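# Sharp bounds on the entanglement between distant regions of a many-body localised chain

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine how much logarithmic negativity an l-bit Hamiltonian can create between two regions separated by $r$ spins, starting from a product state. If $\ell(t)\propto\ln t$ is the distance over which l-bits have dephased, the negativity is at most $\max\{\ell(t)-r,0\}+O(1)$, and this is attained up to the constant. The bound holds for localisation lengths $\xi<1/\ln2$ and fails above that value. Logarithmic growth and a logarithmic light cone persist for $\xi<2/\ln2$. Above this second threshold, extensive negativity can appear in constant time. One ebit can arrive at distance $2\ell(t)$, and beyond that distance we find the optimal exponential decay rate. We extend the growth bound to l-bits localised only in the 2-norm and to chains with rare regions.**

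## Introduction

Many-body localised chains are commonly described by quasi-local integrals of motion, or l-bits, whose weak mutual couplings make entanglement grow logarithmically in time [1,2]. Lu, Bertoni, Thomson and Eisert [3] proposed to probe l-bits through the logarithmic negativity $E_N(r,t)$ between regions at distance $r$. Their theorem assumes operator-norm tails with $\xi<1/(4\ln2)$, and a coupling length $\kappa$ with $2(1/\kappa-\ln2)>1/\xi$. It states that $E_N\le t\,O(e^{-r/(4\xi)})$ for $t<e^{r/(4\xi)}$, and afterwards
$$E_N\le\min\{t\,O(e^{-r/(2\xi)}),\ 8\xi\log_2t-2r\}+O(1).$$
They expected that the condition on $\xi$ and the choice of norm could be relaxed. They also expected that a refined bound would show a $\xi$-dependent decay with $r$ at late times.

Other rigorous bounds concern a single cut. Kim, Chandran and Abanin bounded the von Neumann entropy [4]. Toniolo and Bose bounded Rényi entropies of nearest-neighbour chains with a disorder-averaged logarithmic light cone [5]. Their theorem reaches the Rényi-1/2 entropy, which is $E_N(0,t)$, when the tails decay at a rate above $\ln2$. Borgnia et al. proved a logarithmic bound on the mean von Neumann entropy for l-bits with random prefactors [6]. The spectral entangling bound of Ref. [7] limits the growth rate of the Rényi-1/2 entropy. None of these bounds involves a separation.

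In this work we find the optimal dependence on both $r$ and $t$, and the two localisation lengths at which it changes. This addresses all three expectations of Ref. [3].

## Results and Discussion

*Quasi-local operators.* We consider qubits on a finite interval $\Lambda\subset\mathbb Z$. The symbol $\|\cdot\|$ denotes the operator norm.

**Definition 1 (Quasi-local unitary).** A unitary $U$ is quasi-local with rate $\mu$ if all single-site Pauli operators $\sigma_i,\sigma'_j$ obey
$$\|[U\sigma_iU^\dagger,\sigma'_j]\|\le Ke^{-\mu|i-j|}.\tag{1}$$
Its localisation length, in the convention of Ref. [3], is $\xi=1/(2\mu)$.

**Definition 2 (l-bit Hamiltonian).** An l-bit Hamiltonian with rates $(\mu,\nu)$ is $H=UDU^\dagger$, with $U$ as above and
$$D=\sum_{a\le b}\Phi_{ab},\qquad\|\Phi_{ab}\|\le Je^{-\nu(b-a)}.$$
Each $\Phi_{ab}$ is Hermitian, diagonal in the $Z$ basis and supported on $[a,b]$.

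For $a<b$ there are $2^{b-a-1}$ sets of sites with endpoints $a,b$. The Hamiltonians in the theorem of Ref. [3] therefore belong to this class, with $\nu=1/\kappa-\ln2$ and $\nu>\mu>2\ln2$.

*Diagnostic entanglement quantity.* Let $A$ be the sites $\le0$, let $C=[1,r]$, and let $B$ be the sites $>r$. A state that is a product over sites evolves under $H$, and
$$E_N(r,t)=\log_2\|\rho_{AB}(t)^{T_A}\|_1.$$
Upper bounds on $E_N$ also apply to subsets of $A$ and $B$ [8]. We set $u_+=\max\{u,0\}$ and define the dephasing length
$$\ell=\nu^{-1}\ln(1+Jt).$$
Constants in $O(\cdot)$ and $\lesssim$ depend only on $K$ and the rates. They never depend on $\Lambda$, $r$, $t$ or the initial state.

*Rigorous bounds.*

**Theorem 1 (Negativity bounds).** Let $H$ be an l-bit Hamiltonian with $\nu>\frac14\ln2$. For every product state and all $r,t\ge0$:

(a) If $\mu>\frac12\ln2$, that is $\xi<1/\ln2$, then
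$$E_N(r,t)\le(\ell-r)_++O(1).$$

(b) If $\mu,\nu>\frac12\ln2$, then for every $0<m<\min\{\mu,\nu\}$,
$$E_N(r,t)\lesssim\min\{1,Jt\}\,e^{-m(r-2\ell)}.$$

(c) If $\mu>\frac14\ln2$, that is $\xi<2/\ln2$, then there are $\gamma,w>0$, depending only on $\mu,\nu$, with
$$E_N(r,t)\le\ell+O(1),\qquad E_N(r,t)\lesssim e^{-\gamma(r-w\ell)}.$$

Under the hypotheses of Ref. [3] we have $\ell\le2\xi\ln t+O(1)$ for $t\ge1$. Part (a) then implies its late-time bound, and part (b) with $m=1/(4\xi)$ implies its early-time bound. The coefficient of $\ln t$ is at least four times smaller here and does not involve $\xi$. At fixed time, the guaranteed decay rate in $r$ rises from $1/(4\xi)$ to any value below $1/(2\xi)$. The admissible range of $\xi$ is four times larger in (a) and (b), and eight times larger in (c).

*Optimality.*

**Theorem 2 (Matching examples).** Fix $\mu,\nu,J>0$. For a suitable $K=K(\mu)$ there are l-bit Hamiltonians and product states with the following properties.

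(i) For each $t\ge1/J$, one of them has $E_N(r,t)\ge\ell-r-O(1)$ for all $r$. Moreover, a fixed ensemble with random two-body couplings has
$$\mathbb E\,E_N(r,t)\ge\ell-r-\log_2(1+\ell)-O(1)$$
for all $t\ge1/J$ and all $r$, provided $\Lambda$ contains all sites in $[-\ell,\ell]$.

(ii) For arbitrarily large $r$, one of them has $E_N\ge1$ at a time with $2\ell=r+O(1)$.

(iii) For arbitrarily large $r$, one of them has $E_N\ge(\frac12-\mu/\ln2)\,r-O(1)$ at a time with $\ell=r+O(1)$.

(iv) Let $\lambda=\min\{\mu,\nu\}$. For all $n,r\ge0$, one of them, on $N=2n+r+2$ sites, has
$$E_N\big(r,\tfrac{\pi}{2J}\big)=2\log_2\big(\cos\theta+2^{n/2}\sin\theta\big),\qquad\theta=\tfrac12e^{-\lambda N}.$$

By (i), the bound in (a) is optimal up to the constant. By (iii), it fails when $\mu<\frac12\ln2$. The mechanism is the locking of negativity [9]: a weak tail of $U$ releases entanglement that tracing out $C$ would otherwise destroy.

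By (ii), the factor $2$ in (b) cannot be reduced. That example uses entanglement swapping and resembles the doubling of light cones by measurement [10].

With $n=0$, (iv) shows that the decay rate in (b) cannot exceed $\min\{\mu,\nu\}$. For large $n$ it gives
$$E_N\ge(1-4\lambda/\ln2)\,n-O(1+r).$$
So if either rate is below $\frac14\ln2$, no bound independent of the system size exists.

*Late times.* The negativity bounds the distillable entanglement from above [8], and the distillable entanglement is at least $S(A)-S(AB)$, where $S$ is the von Neumann entropy [11]. For a pure state of the chain, $S(AB)=S(C)\le r$. Hence
$$E_N(r,t)\ge S(A)-r.\tag{2}$$
Whenever $S(A)$ grows like $\ln t$, the separation can lower $E_N$ but cannot suppress its asymptotic slope. The ansatz $E_N\propto e^{-r/\xi}\ln t$ of Ref. [3] can therefore describe only a finite time window. By (i), it is not a valid upper bound.

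*Weaker forms of localisation.* Let $\mathcal P_S$ be the normalised partial trace over $\Lambda\setminus S$, tensored with the identity. Let $\|\cdot\|_2$ be the normalised Hilbert–Schmidt norm.

**Corollary 1 (2-norm tails).** Replace (1) by
$$\|(1-\mathcal P_{[i-d,i+d]})(U\sigma_iU^\dagger)\|_2^2\le Ke^{-d/\xi}.$$
Then Theorem 1 holds with $\mu=1/(2\xi)-\ln2$. In particular, the theorem of Ref. [3] holds throughout its stated range with 2-norm tails.

**Corollary 2 (Rare regions).** Let $H$ be a random sum of terms of fixed finite range, one per site, each of norm at most $J$. Suppose $U^\dagger HU$ is diagonal and (1) holds with random prefactors $K_i$ in place of $K$. Assume $\mathbb P(\ln K_i>s)\le Ms^{-p}$ for all $i$ and $s>0$, with some $p>2$. If $\mu>\frac12\ln2$, then for every $\nu\in(\frac14\ln2,\mu)$,
$$\mathbb E\,E_N(r,t)\le\big(\nu^{-1}\ln(1+Jt)-r\big)_++O(1).$$
The constant may also depend on $M$, $p$ and the range.

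Corollary 2 needs no assumption on the l-bit couplings. It covers the $L_p$-LIOM chains of Ref. [6] with $p>2$ whenever their decay rate exceeds $\frac12\ln2$. For those chains it strengthens the entropy bound of Ref. [6], since $E_N(0,t)\ge S(A)$ for pure states.

## Conclusion

In a sufficiently localised chain, the largest possible negativity has three regimes. It is $\ell-r+O(1)$ for $r<\ell$, of order one for $\ell<r<2\ell$, and exponentially small beyond $2\ell$.

Optimality refers to the class in Definition 2. The counterexamples have long-range terms, so finite-range chains may obey the bounds at larger $\xi$. We leave open the critical values of the rates and the best thresholds for 2-norm tails. We do not show that any particular microscopic model satisfies the hypotheses.

## Methods

All results are analytical. We swap $A$ and $B$ into ancillas and view the swaps in the l-bit basis, a device from the theory of quantum cellular automata [12]. We then measure spins in that basis and sum Schmidt coefficients, a quantity also central to Ref. [7]. The threshold $\frac14\ln2$ comes from truncating on both sides of a cut at once, which squares the error. No step relies on the proof in Ref. [3].

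# Supplementary information

## Supplementary note 1: Shells and the light cone

Write $\mathcal P_{\le x}$ and $\mathcal P_{>x}$ for the projections onto half-chains. They act trivially on ancillas. The map $\mathcal P_S$ averages over conjugation by Pauli strings $Y$ on $\Lambda\setminus S$. It is therefore a contraction, and
$$\|(1-\mathcal P_S)O\|\le\max_Y\|[O,Y]\|.$$

For a unitary $W$, let $f_W(d)$ be the supremum of $\|[W^\dagger XW,Y]\|$ and $\|[WXW^\dagger,Y]\|$. The supremum runs over all $x$ and all contractions $X$ on $(-\infty,x]$ and $Y$ on $(x+d,\infty)$.

**Lemma 1 (Shells).** Let $X$ be a contraction on $(-\infty,x]$ and an ancilla. Then
$$\|(1-\mathcal P_{\le x+d})(W^\dagger XW)\|\le2f_W(d).$$
For each integer $L\ge0$ we can write $W^\dagger XW=\sum_{i\ge0}X_i$, with $X_i$ supported on $(-\infty,x+L+i]$ and the ancilla, and
$$\|X_0\|\le1,\qquad\|X_i\|\le2f_W(L+i-1)\quad(i\ge1).$$
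The mirror statements also hold. Finally, (1) implies $f_U(d)\lesssim e^{-\mu d}$.

*Proof.* Let $Y$ be a Pauli string on $(x+d,\infty)$. Then $WYW^\dagger$ is within $f_W(d)$ of $\mathcal P_{>x}(WYW^\dagger)$, which commutes with $X$. This gives the first claim. For the second, take
$$X_0=\mathcal P_{\le x+L}(W^\dagger XW),\qquad X_i=\mathcal P_{\le x+L+i}(1-\mathcal P_{\le x+L+i-1})(W^\dagger XW).$$

The last claim is known [13,14]. Telescoping over single-site averages gives $\|[O,Y]\|\le2\|Y\|\sum_j\max_\sigma\|[O,\sigma_j]\|$, where $j$ runs over the support of $Y$. Two applications yield $f_U(d)\le4K\sum_{i\le0,\,j>d}e^{-\mu(j-i)}$. ∎

**Lemma 2 (Dressed interactions).** Let $G=\sum G_{ab}$, with $G_{ab}$ supported on $[a,b]$ and $\|G_{ab}\|\le Je^{-\nu(b-a)}$. Let $V$ be $U$ or $U^\dagger$. For $x\le y$ and $m<\min\{\mu,\nu\}$,
$$\|(1-\mathcal P_{>x})(1-\mathcal P_{\le y})(VGV^\dagger)\|\lesssim Je^{-m(y-x)}.$$

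*Proof.* It suffices to bound $[[G,\hat X],\hat Y]$, where $\hat X=V^\dagger XV$ and $\hat Y=V^\dagger YV$ for Pauli strings $X$ on $(-\infty,x]$ and $Y$ on $(y,\infty)$.

Consider first the terms with $a\le x$. Since $\hat X$ and $\hat Y$ commute, $[[G_{ab},\hat X],\hat Y]=[[G_{ab},\hat Y],\hat X]$. This has norm $\lesssim Je^{-\nu(b-a)-\mu(y-b)_+}$, and the sum over such terms is $\lesssim Je^{-m(y-x)}$.

For $a>x$, expand $\hat X$ and $\hat Y$ in shells with $L=0$. The term $[[G_{ab},X_i],Y_j]$ vanishes unless $a\le x+i$ and $i+j+(b-a)>y-x$. With $n=b-a$, the total is
$$\lesssim J\sum_{i+j+n>y-x}i\,e^{-\mu(i+j)-\nu n}\lesssim Je^{-m(y-x)}.\qquad∎$$

**Lemma 3 (Light cone).** For $W=e^{-itH}$ and $0<m<\min\{\mu,\nu\}$,
$$f_W(d)\lesssim\min\{1,Jt\}\,e^{-m(d-\ell)}.$$

*Proof.* The terms of $D$ commute, and only those with $a\le x$ and $b>x+d$ carry $X$ past $x+d$. Hence
$$f_{e^{-itD}}(d)\lesssim Jte^{-\nu d}\le e^{-\nu(d-\ell)}.$$
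Apply Lemma 1 to the three factors of $W=Ue^{-itD}U^\dagger$, with $L=0$, $\lceil\ell\rceil$ and $0$. The piece with shell indices $i_1,i_2,i_3$ extends the support by $\lceil\ell\rceil+i_1+i_2+i_3$. Its norm is $\lesssim e^{-\min\{\mu,\nu\}(i_1+i_2+i_3)}$. Summing gives $f_W(d)\lesssim e^{-m(d-\ell)}$.

Now let $Jt\le1$. Take $Y$ on $(y,\infty)$ and $X$ on $(-\infty,y-d]$, and put
$$G=(1-\mathcal P_{\le y})(1-\mathcal P_{>y})H.$$
The Hamiltonian $H_0=H-G$ does not couple the two sides of $y$. Set $X(s)=e^{isH}Xe^{-isH}$, $Y_s=e^{i(s-t)H_0}Ye^{-i(s-t)H_0}$ and $\Gamma=[X(s),Y_s]$. Then $\Gamma(0)=0$ and
$$\Gamma'=i[H_0,\Gamma]+i[[G,X(s)],Y_s].$$
It follows that $\|\Gamma(t)\|\le2\int_0^t\|[G,X(s)]\|\,ds$.

Write $G=\sum_{j\ge1}G_j$, where $G_j=\mathcal P_{>y-j}(1-\mathcal P_{>y-j+1})G$ is supported on $(y-j,\infty)$. Lemma 2 gives $\|G_j\|\lesssim Je^{-m'j}$ for some $m'>m$. The first part of the proof gives $\|[G_j,X(s)]\|\lesssim\|G_j\|e^{-m(d-j)}$. Thus $\|\Gamma(t)\|\lesssim Jte^{-md}$. The same argument applies to $-H$. ∎

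## Supplementary note 2: A measured Schmidt norm

Attach an ancilla $A'$ at the far left and an ancilla $B'$ at the far right. For $x\le y$ define the norm
$$\|\Psi\|_{x,y}=\Big(\sum_z\|\langle z|\Psi\rangle\|_{\rm S}^2\Big)^{1/2}.$$
Here $z$ runs over the $Z$ basis of the sites in $(x,y]$. The norm $\|\cdot\|_{\rm S}$ sums the Schmidt coefficients between everything to the left of these sites and everything to their right. We abbreviate $\|\Psi\|_{x,x}$ to $\|\Psi\|_x$, and write $\|\Psi\|_\Lambda$ when the whole chain is measured. The following properties hold.

- **(N1)** Enlarging $(x,y]$ does not increase the norm.
- **(N2)** An operator $O$ on one side increases the norm by at most a factor $\|O\|$, even if it is controlled by $z$.
- **(N3)** $\|\Psi\|_x\le2^{|x-y|/2}\|\Psi\|_y$ for all $x,y$.
- **(N4)** $\|(\mathrm{tr}_{(x,y]}|\Psi\rangle\langle\Psi'|)^T\|_1\le\|\Psi\|_{x,y}\|\Psi'\|_{x,y}$, where $T$ transposes one side.

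For (N1)–(N3), the triangle inequality over a Schmidt decomposition reduces the claim to product vectors. Then (N1) and (N2) are immediate. For (N3), a product vector across $y$ has Schmidt rank at most $2^{|x-y|}$ across $x$. Property (N4) follows from $\|(|v\rangle\langle v'|)^T\|_1\le\|v\|_{\rm S}\|v'\|_{\rm S}$ and the Cauchy–Schwarz inequality.

Let $\alpha$ act on $A'$ and $(-\infty,x]$, and let $\beta$ act on $(y,\infty)$ and $B'$. Let $v$ be a vector of the chain, with the ancillas in $|0\rangle$. Then (N1)–(N3) give
$$\|\alpha\beta v\|_\Lambda\le\|\alpha\|\|\beta\|\times\begin{cases}\|v\|_{x,y},&x\le y,\\2^{(x-y)/2}\|v\|_y,&x>y.\end{cases}\tag{3}$$

**Lemma 4 (Schmidt tails).** Suppose $f_W(d)\lesssim e^{-m(d-L)}$, with an integer $L\ge0$ and $m>\frac14\ln2$. Let $\phi$ be a pure product state. Let $s_1\ge s_2\ge\dots$ be the Schmidt coefficients of $\psi=W\phi$ across any cut $x$. Then there is $g>0$ such that for all $j\ge0$,
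$$\sum_{i>2^{L+j+1}}s_i\lesssim2^{L/2}e^{-gj},\qquad\|\psi\|_x\lesssim2^{L/2}.$$

*Proof.* Take $x=0$ and $k=L+j$. We first show that $\psi$ is within $O((1+j)e^{-2mj})$ of a vector of Schmidt rank at most $2^{k+1}$.

Let $p_-$ and $p_+$ project onto the factors of $\phi$ on $(-\infty,-k]$ and $(k,\infty)$. Put
$$P_\pm=Wp_\pm W^\dagger,\qquad R_-=\mathcal P_{\le0}P_-,\qquad R_+=\mathcal P_{>0}P_+.$$
Then $P_\pm\psi=\psi$, and $\epsilon:=\max_\pm\|P_\pm-R_\pm\|\lesssim e^{-mj}$. If $\epsilon>1/4$, the zero vector approximates $\psi$ within $16\epsilon^2$, which suffices.

Otherwise, let $Q_\pm$ be the spectral projection of $R_\pm$ onto $[1/2,1]$. By Weyl's inequality, $Q_\pm$ has the same rank as $p_\pm$ on the full Hilbert space. As an operator on its own half-chain, it therefore has rank at most $2^k$. So the vector
$$\psi-(1-Q_-)(1-Q_+)\psi=Q_-\psi+Q_+(1-Q_-)\psi$$
has Schmidt rank at most $2^{k+1}$.

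We have $1-Q_\pm=T_\pm(1-R_\pm)$, with $T_\pm$ on the same half-chain and $\|T_\pm\|\le2$. The approximation error is thus at most four times the norm of
$$(1-R_-)(1-R_+)\psi=(P_--R_-)(P_+-R_+)\psi+[P_-,R_+]\psi.$$
The first term has norm at most $\epsilon^2$. For the second, Lemma 1 gives $P_-=\sum_aX_a$ and $R_+=\sum_{b\le j}Y_b$, with $X_a$ on $(-\infty,a-j]$ and $Y_b$ on $(j-b,\infty)$. These shells commute unless $a+b>2j$. Hence
$$\|[P_-,R_+]\|\lesssim\sum_{b\le j}\sum_{a>2j-b}e^{-m(a+b)}\lesssim(1+j)e^{-2mj}.$$

By the Eckart–Young theorem and Cauchy–Schwarz, the $s_i$ with $2^{k+1}<i\le2^{k+2}$ have sum $\lesssim2^{k/2}(1+j)e^{-2mj}$. These block sums decay exponentially in $j$ because $2m>\frac12\ln2$. The first $2^{L+1}$ coefficients contribute at most $2^{(L+1)/2}$. ∎

**Lemma 5 (Dephasing across a measured gap).** If $\nu>\frac14\ln2$, then for every vector $\chi$ and all $x\le y$,
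$$\|e^{-itD}\chi\|_{x,y}\lesssim2^{(\ell-(y-x))_+/2}\max_u\|\chi\|_u.$$

*Proof.* By (N2), we may drop every term of $D$ except those with $a\le x$ and $b>y$. Let $F$ be the evolution under the remaining terms.

For $k\ge0$, split them into $D_{00},D_{10},D_{01},D_{11}$. The first index is $1$ when $a\le x-k$, and the second is $1$ when $b>y+k$. Define
$$F_k=e^{-itD_{00}}\big(e^{-itD_{10}}+e^{-itD_{01}}-1\big).$$
Put $h=y-x$ and $k_0=\lceil(\ell-h)_+\rceil$, so that $Jte^{-\nu h}\le e^{\nu k_0}$. Then
$$\begin{aligned}\|F-F_k\|&\le t\|D_{11}\|+t^2\|D_{10}\|\|D_{01}\|\\&\lesssim Jte^{-\nu(h+2k)}+\big(Jte^{-\nu(h+k)}\big)^2\lesssim e^{-2\nu(k-k_0)}.\end{aligned}$$
Write $F=\sum_{k\ge k_0}\Delta_k$, with $\Delta_{k_0}=F_{k_0}$ and $\Delta_k=F_k-F_{k-1}$ otherwise. We have $\|\Delta_k\|\lesssim e^{-2\nu(k-k_0)}$.

Each $\Delta_k$ is a sum of an operator on $(-\infty,y+k]$ and an operator on $(x-k,\infty)$. We can choose these as $\mathcal P_{\le y+k}\Delta_k$ and $(1-\mathcal P_{\le y+k})\Delta_k$, whose norms are at most $2\|\Delta_k\|$.

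For $O$ on $(x-k,\infty)$, properties (N1)–(N3) give
$$\|O\chi\|_{x,y}\le\|O\chi\|_x\le2^{k/2}\|O\|\|\chi\|_{x-k}.$$
The mirror bound involves $\|\chi\|_{y+k}$. Finally, $\sum_{k\ge k_0}2^{k/2}e^{-2\nu(k-k_0)}\lesssim2^{k_0/2}$. ∎

## Supplementary note 3: Proof of Theorem 1

By convexity of the trace norm, we may take a pure product state $\phi$. Let $W=e^{-itH}$ and $\psi=W\phi$. Let $S_A$ swap $A$ with a copy $A'$, and let $S_B$ swap $B$ with a copy $B'$. For any unitary $V$ on the chain, the ancillas carry the state $\rho_{AB}(t)$ in the vector
$$\Psi=(V^\dagger S_AV)(V^\dagger S_BV)\,V^\dagger\psi.\tag{4}$$
By (N4), $E_N\le2\log_2\|\Psi\|_\Lambda$.

*Part (a).* Take $V=U$. Then $V^\dagger\psi=v=e^{-itD}\chi$, with $\chi=U^\dagger\phi$. Lemma 4 with $L=0$ gives $\max_u\|\chi\|_u\lesssim1$.

Expand the two dressed swaps in shells. The shell $\alpha_i$ acts on $A'$ and $(-\infty,i]$, and $\beta_j$ acts on $(r-j,\infty)$ and $B'$. Their norms are $\lesssim e^{-\mu i}$ and $\lesssim e^{-\mu j}$. In both cases of (3), Lemma 5 gives
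$$\|\alpha_i\beta_jv\|_\Lambda\lesssim e^{-\mu(i+j)}\,2^{(\ell-r+i+j)_+/2}.$$
Therefore
$$\|\Psi\|_\Lambda\lesssim2^{(\ell-r)_+/2}\Big(\sum_{i\ge0}(\sqrt2\,e^{-\mu})^i\Big)^2.\tag{5}$$
The series converges for $\mu>\frac12\ln2$, which proves (a).

*Part (b).* Choose $m'$ with $\max\{m,\frac12\ln2\}<m'<\min\{\mu,\nu\}$. Let $L=0$ if $Jt\le1$ and $L=\lceil\ell\rceil$ otherwise. Put $n=r-2L$ and $\tau=\min\{1,Jt\}$. If $n<0$, the claim follows from (a), so assume $n\ge0$.

Take $V=W$ in (4), so that $V^\dagger\psi=\phi$. Now $\alpha_i$ extends to site $L+i$, and $\beta_j$ begins after site $r-L-j$. By Lemmas 1 and 3, the zeroth shells are contractions, and the others have norms $\lesssim\tau e^{-m'i}$ and $\lesssim\tau e^{-m'j}$. Equation (3) gives
$$\|\alpha_i\beta_j\phi\|_\Lambda\le\|\alpha_i\|\|\beta_j\|\,2^{(i+j-n)_+/2}.$$

Inserting the shells on both sides of $|\phi\rangle\langle\phi|$ expands $\rho_{AB}$ into the terms
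$$\mathrm{tr}_\Lambda|\alpha_i\beta_j\phi\rangle\langle\alpha_{i'}\beta_{j'}\phi|.$$
It also expands $\rho_A\otimes\rho_B$ into the terms
$$\mathrm{tr}_\Lambda|\alpha_i\phi\rangle\langle\alpha_{i'}\phi|\otimes\mathrm{tr}_\Lambda|\beta_j\phi\rangle\langle\beta_{j'}\phi|.$$

Let $u=i+j+i'+j'$. If $u\le n$, the $\alpha$ and $\beta$ shells have disjoint supports, so the two terms coincide. If $u>n$, at least one index is nonzero, and
$$(i+j-n)_++(i'+j'-n)_+\le u-n.$$
The partial transposes of both terms then have trace norm $\lesssim\tau e^{-m'u}2^{(u-n)/2}$. For the first term this follows from (N4), and for the second from its product form. Hence
$$\|\rho_{AB}^{T_A}\|_1-1\lesssim\tau\sum_{u>n}u^3e^{-m'u}2^{(u-n)/2}\lesssim\tau e^{-mn}.$$
Since $L\le\ell+1$, this proves (b).

*Part (c).* Fix $m\in(\frac14\ln2,\min\{\mu,\nu\})$ and let $L=\lceil\ell\rceil$. By (N4), (N1) and Lemmas 3 and 4,
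$$E_N\le2\log_2\|\psi\|_0\le\ell+O(1).$$

Let $\Pi$ project $A$ onto the leading $2^{L+j+1}$ Schmidt vectors of $\psi$. The same results give
$$\|(\rho_{AB}-\Pi\rho_{AB}\Pi)^{T_A}\|_1\le2\|\psi\|_0\|(1-\Pi)\psi\|_0\lesssim2^Le^{-gj}.$$

Next, truncate evolved operators from $A$ and $B$ at the midpoint of $C$. This bounds the connected correlation of any two contractions on $A$ and $B$ by $O(f_W(\lfloor r/2\rfloor))$. In the Schmidt basis of $A$, the operator $\Pi(\rho_{AB}-\rho_A\otimes\rho_B)\Pi$ has at most $4^{L+j+1}$ blocks. By duality, each block has trace norm $O(f_W(\lfloor r/2\rfloor))$. Thus
$$\|\rho_{AB}^{T_A}\|_1-1\lesssim4^{L+j}e^{-m(r/2-\ell)}+2^Le^{-gj}.$$
The choice $j=\lfloor mr/(8\ln2)\rfloor$ proves (c). ∎

## Supplementary note 4: Proofs of the corollaries

*Corollary 1.* For $d\ge1$, the operator
$$(\mathcal P_{[i-d,i+d]}-\mathcal P_{[i-d+1,i+d-1]})(U\sigma_iU^\dagger)$$
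acts on at most $2d+1$ qubits and has 2-norm $\lesssim e^{-d/(2\xi)}$. Its operator norm is therefore $\lesssim2^de^{-d/(2\xi)}$. Summing over $d\ge|i-j|$ gives (1) with $\mu=1/(2\xi)-\ln2$.

If $\xi<1/(4\ln2)$, then $\mu>1/(4\xi)>\ln2$. Part (a), and part (b) with $m=1/(4\xi)$, then give the bounds of Ref. [3]. ∎

*Corollary 2.* Fix a small $\delta>0$ and define
$$\bar K_x=\max\{1,\max_iK_ie^{-\delta|i-x|}\}.$$
Then $\bar K_u\le e^{\delta|u-x|}\bar K_x$. Since $p>2$,
$$\mathbb E\ln\bar K_x\le\sum_i\mathbb E(\ln K_i-\delta|i-x|)_+=O(1).$$
By the proof of Lemma 1, the shells of $U$ or $U^\dagger$ that start at the cut $x$ have norms $\lesssim\bar K_xe^{-(\mu-\delta)i}$. This has two consequences.

First, let $\Phi_{ab}$ collect the Pauli strings of $D=U^\dagger HU$ with endpoints $a<b$, so that
$$\Phi_{ab}=\mathcal P_{[a,b]}(1-\mathcal P_{>a})(1-\mathcal P_{\le b-1})D.$$
Apply the proof of Lemma 2 with $G=H$. It uses shells from the cuts $a$ and $b-1$. For small $\delta$ it gives $\|\Phi_{ab}\|\lesssim J\bar K_a^2e^{-\nu(b-a)}$. On-site terms play no role in Lemma 5.

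Second, the proof of Lemma 4 at the cut $u$ uses shells from $u\pm j$. Its error becomes $\lesssim\bar K_u^2(1+j)e^{-2(\mu-2\delta)j}$, so $\|\chi\|_u\lesssim\bar K_u^2$.

Now repeat part (a), inserting the sum over $k$ from Lemma 5. The term with indices $(i,j,k)$ acquires at most eight factors $\bar K_u$:

- two from the swaps, at $u=0$ and $u=r$;
- four from $\Delta_k$, at $u\in\{x,\,x-k,\,x-k+1\}$;
- two from $\chi$, at $u=x-k$ or $u=y+k$.

Here $(x,y)=(i,r-j)$ if $i+j\le r$, and $x=y=r-j$ otherwise. Put $k_*=\lceil(\ell-r)_+\rceil$. In both cases $|k_0-k_*|\le i+j$. Every such $u$ therefore lies within $O(1+i+j+k-k_0)$ of one of the four points $0$, $r$, $-k_*$, $r+k_*$.

Let $\bar K$ be the largest value of $\bar K_u$ at these four points. The eight factors have product $\lesssim\bar K^8e^{O(\delta)(i+j+k-k_0)}$, so all sums still converge for small $\delta$. Thus (5) holds with an extra factor $O(\bar K^8)$, and
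$$E_N\le(\ell-r)_++16\log_2\bar K+O(1).$$
Taking expectations completes the proof. ∎

## Supplementary note 5: Proof of Theorem 2

The gate $e^{-i\pi ZZ/4}$ maps $|z\rangle|+\rangle$ to $|z\rangle|e_z\rangle$, where $|e_0\rangle\perp|e_1\rangle$. It therefore records $z$ in the second qubit, and it maps $|{+}{+}\rangle$ to a maximally entangled pair. We use the notation $|e_z\rangle$ for strings as well.

*(i)* Take $U=1$, all spins in $|+\rangle$, and
$$n=\lfloor\nu^{-1}\ln(4Jt/\pi)\rfloor,\qquad D=\frac\pi{4t}\sum_{i=1-n}^0Z_iZ_{i+n}.$$
The couplings are at most $Je^{-\nu n}$. At time $t$, exactly $(n-r)_+$ maximally entangled pairs join $A$ to $B$, and $n\ge\ell-O(1)$.

For the ensemble, keep $U$ and the initial state, and take
$$D=J\sum_{i<j}g_{ij}e^{-\nu(j-i)}Z_iZ_j,$$
with independent $g_{ij}$ uniform on $[-1,1]$. We estimate the purity, following Žnidarič's treatment of Gaussian couplings [15]. With $T$ a uniformly random subset of $\Lambda$,
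$$\mathbb E\,\mathrm{tr}\rho_A^2=\mathbb E_T\prod_{i,j\in T,\ i\le0<j}\mathrm{sinc}\big(4Jte^{-\nu(j-i)}\big).$$
Let $L=\lfloor\ell\rfloor$. A factor with $j-i=d\le L$ has modulus at most $q_d=e^{-\nu(\ell-d)}$.

Let $i_0\le0<j_0$ be the elements of $T$ nearest the cut. There are $d$ possible pairs with $j_0-i_0=d\le L$, each of probability $2^{-d-1}$. The remaining cases have total probability $(L+2)2^{-L-1}$. Keeping only the factors with $i=i_0$ gives
$$\mathbb E\,\mathrm{tr}\rho_A^2\le\frac{L+2}{2^{L+1}}+\sum_{d=1}^L\frac{d\,q_d}{2^{d+1}}\prod_{k=d+1}^L\frac{1+q_k}2\lesssim(1+\ell)2^{-\ell}.$$
The claim follows from $S(A)\ge-\log_2\mathrm{tr}\rho_A^2$, Jensen's inequality and (2).

*(ii)* Use the sites $[-n,3n+1]$. Start with $|0\rangle$ on $[0,2n+1]$ and $|+\rangle$ elsewhere. Let $U^\dagger$ consist of two layers. The first creates Bell pairs on $(2k,2k+1)$ for $0\le k\le n$. The second maps the Bell basis of $(2k-1,2k)$ to the $Z$ basis for $1\le k\le n$. This circuit obeys (1) with $K=2e^{2\mu}$. By entanglement swapping,
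$$U^\dagger\phi=2^{-n}\sum_z|z\rangle_{[1,2n]}\,|b_z\rangle_{0,2n+1}\,|{+}\cdots{+}\rangle,$$
where every $b_z$ is maximally entangled.

Let $D$ contain $ZZ$ couplings of strength $Je^{-\nu(n+1)}$. They join each $i\in[1,n]$ to $i-n-1$, and each $i\in[n+1,2n]$ to $i+n+1$. At $t=\pi e^{\nu(n+1)}/(4J)$, the outer spins have recorded all of $z$.

Shift the labelling of the regions so that $C=[2,2n-1]$. Then $r=2n-2=2\ell+O(1)$. Undo the gates on $(0,1)$ and $(2n,2n+1)$, and discard sites $1$ and $2n$. These operations are local to $A$ and $B$. What remains is a mixture of the $b_z$, labelled by orthogonal product states. Its partial transpose is block diagonal and has trace norm $2$, so $E_N\ge1$.

*(iii)* Let $r$ be even, and start with $|+\rangle$ on all sites of $[-r,2r+1]$. Let $D$ couple each $i\in C$ to $i\pm(r+1)$, with $ZZ$ strength $Je^{-\nu(r+1)}$. At $t=\pi e^{\nu(r+1)}/(4J)$,
$$e^{-itD}\phi=2^{-r/2}\sum_z|e_z\rangle\,|+\rangle_0\,|z\rangle_C\,|+\rangle_{r+1}\,|e_z\rangle.$$
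On $C$ define $F=(2|{+}{+}\rangle\langle{+}{+}|-1)^{\otimes r/2}$. It is real and symmetric, satisfies $F^2=1$, and has all entries equal to $\pm2^{-r/2}$. Put $\epsilon=e^{-\mu r}$ and
$$G=e^{i\epsilon(F-1)},\qquad U=|0\rangle\langle0|_0\otimes1+|1\rangle\langle1|_0\otimes G.$$
Then $U\phi=\phi$. The unitary $U$ acts on $[0,r]$ and $\|U-1\|\le2\epsilon$, so (1) holds with $K=8$.

Omitting the decoupled site $r+1$, the off-diagonal block of $\rho_{AB}$ with respect to site $0$ is
$$2^{-r-1}\sum_{z,z'}G_{z'z}\,|e_ze_z\rangle\langle e_{z'}e_{z'}|.$$
After transposing $B$, this block is a weighted permutation matrix in suitable bases. Its trace norm is
$$2^{-r-1}\sum_{z,z'}|G_{z'z}|\ge2^{r/2-1}\sin\epsilon.$$
The trace norm of the full partial transpose is at least as large, which proves (iii).

*(iv)* Use the sites $[-n,r+1+n]$.

If $\lambda=\mu$, let $\phi=|0\cdots0\rangle$. Let $\Omega$ have $|1\rangle$ on sites $0$ and $r+1$, $|0\rangle$ on $C$, and Bell pairs on $(-k,r+1+k)$ for $1\le k\le n$. Let $U$ rotate the plane spanned by $\phi$ and $\Omega$ through the angle $\theta/2$, and fix its orthogonal complement. Since $\|U-1\|\le\theta/2$, condition (1) holds with $K=2$. With $D=JZ_0$, the evolution at $t=\pi/(2J)$ acts on this plane as a reflection, up to a phase. It produces $\cos\theta\,\phi+\sin\theta\,\Omega$.

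If $\lambda=\nu$, take $U=1$, all spins in $|+\rangle$, and
$$D=\frac{2J\theta}{\pi}\,Z_0Z_{r+1}\prod_{k=1}^n\mathrm{CZ}_{-k,\,r+1+k}.$$
This has norm at most $Je^{-\nu N}$. At $t=\pi/(2J)$ it produces $\cos\theta\,\phi-i\sin\theta\,\Omega'$, where $\Omega'$ has $|-\rangle$ on sites $0$ and $r+1$ and contains $n$ maximally entangled pairs.

In both cases $C$ remains in a pure state. The Schmidt coefficients between $A$ and $B$ are $\cos\theta$ and $2^n$ copies of $2^{-n/2}\sin\theta$. Their sum gives the stated formula. ∎
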